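# Néel temperature and order parameter of weakly coupled antiferromagnetic planes beyond the $n\to\infty$ limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalized-classical crossover from two to three dimensions is studied for a finite number $n\ge3$ of spin components, without expansion in $1/n$. The planes are described by a lattice $O(n)$ action whose dynamics may be classical, wave-like or Landau damped. It is proven that, as the interplane coupling $gJ$ tends to zero, the stack is ordered up to $T_0=4\pi J\tilde\sigma^2/[(n-2)\ln(1/g)]$, where $\tilde\sigma^2$ is the local moment left by quantum fluctuations. The squared order parameter is at least $\tilde\sigma^2(1-T/T_0)^{(n-1)/(n-2)}$. The spherical approximation and the infrared bound both have $n$ in place of $n-2$, so the gain for Heisenberg spins is a factor of three. The proof extends the infrared bound to nonlinear block spins. Together with a recent mass bound, it gives the exact asymptotic Néel temperature of the classical $n=4$ model.

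## I. Introduction

A plane of Heisenberg spins does not order at finite temperature. Its correlation length, however, grows so fast on cooling that a minute coupling $gJ$ between planes orders a stack, with a Néel temperature that vanishes only as $1/\ln(1/g)$. Daré, Vilk and Tremblay [1] analyzed this crossover for itinerant electrons in the Two-Particle Self-Consistent (TPSC) approach. They obtained $T_N$ from a sum rule on the local moment, showed that the theory has the critical behavior of the $n\to\infty$ limit, and left the crossover at finite $n$ open. The extension of TPSC to the ordered phase is in the same universality class [2].

At finite $n$, the perturbative renormalization group [3,4] predicts that the coefficient of the logarithm contains $n-2$ rather than $n$ [5]. Irkhin and Katanin [6] found the corresponding order parameter and subleading corrections. Scaling relations for $T_N$ have also been studied numerically and at large $n$ [7]. The remainders in these expansions are not controlled.

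To our knowledge, the best proven result on the ordered side is still the infrared bound [8,9], which reproduces exactly the $n\to\infty$ answer. Recent rigorous work concerns a single classical plane. It establishes exponential decay at all temperatures [10] and a nonperturbative renormalization for $n=4$ [11] and $n=3$ [12].

Here we prove that the finite-$n$ formulas are lower bounds on the Néel temperature and on the order parameter of the stack, for classical and for quantum dynamics. The form of these formulas is that of Refs. [5,6]. What is new is the proof that order survives that far, which takes the rigorous theory past the spherical value.

We first define the model and state the result. We then follow the stiffness of normalized block spins from the lattice spacing to the crossover length $g^{-1/2}$. Finally we deduce long-range order and discuss how sharp the bound is. The estimates on block spins are derived in the appendices. The model is an order-parameter action, and nothing is claimed for the Hubbard Hamiltonian itself.

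## II. Layered spin-fluctuation model

### A. Action

The staggered magnetization is a unit vector $\mathbf S_{xjl}\in\mathbb R^n$ at site $x\in\mathbb Z^2$ of plane $j$ and at imaginary time $l\Delta$. Here $l\in\mathbb Z_M$ and $T=1/(M\Delta)$. The weight is $e^{-\mathcal S}$, with

$$
\mathcal S=\frac{\Delta J}{2}\sum_{j,l,\langle xx'\rangle}|\mathbf S_{xjl}-\mathbf S_{x'jl}|^2+\frac{\Delta gJ}{2}\sum_{x,j,l}|\mathbf S_{xjl}-\mathbf S_{x,j+1,l}|^2+\frac\Delta2\sum_{x,j,\,l<l'}V_M(l-l')|\mathbf S_{xjl}-\mathbf S_{xjl'}|^2. \tag{1}
$$

The anisotropy $0<g\le1$ corresponds to $(t_\Vert/t_\perp)^2$ in Ref. [1]. The function $V_M$ is the periodic sum of a summable kernel $V(l)=\int_0^1\lambda^{|l|-1}d\alpha(\lambda)$, $l\neq0$, where $\alpha$ is a nonzero positive measure. We write

$$
E(p)=2-2\cos p,\qquad \Gamma(\omega)=\sum_{l\ne0}V(l)(1-\cos\omega l),\qquad \beta=J/T .
$$

A nearest-neighbor kernel gives the quantum nonlinear $\sigma$ model [4], with $\Gamma\sim\omega^2$. The choice $V\propto l^{-2}$ gives the Landau damping $\Gamma\sim|\omega|$ of itinerant antiferromagnets [13].

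We consider two cases.

- In the *classical* case $M=1$, and we set $\tilde\sigma^2=1$.
- In the *quantum* case $\Delta$, $J$ and $V$ are fixed and the even integer $M$ grows. We set

$$
\tilde\sigma^2=1-\frac n\Delta\int_{[-\pi,\pi]^3}\frac{d\omega\,d^2p}{(2\pi)^3}\,\frac1{JE(p_1)+JE(p_2)+\Gamma(\omega)}, \tag{2}
$$

and assume that this is positive, as it is for large $J$.

As in Ref. [1], $\tilde\sigma^2$ is the local moment minus the contribution of the nonzero Matsubara frequencies.

Brackets $\langle\cdot\rangle$ denote any infinite-volume limit of periodic $N\times N\times N$ lattices with $N$ even. Such a state is reflection positive. It is invariant under translations, under $x_1\leftrightarrow x_2$ and under $O(n)$. The static field is $\mathbf s_{xj}=M^{-1}\sum_l\mathbf S_{xjl}$. The squared order parameter $m^2$ is the weight of the Bragg peak in the structure factor of $\mathbf s$.

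### B. Spherical approximation and infrared bound

Gaussian domination [8,9] states that, for real sources $h$ of zero sum,

$$
\langle e^{(h,\mathbf S)}\rangle\le e^{(h,\mathcal Ch)/2},\qquad \mathcal C^{-1}=\Delta\,[JE(p_1)+JE(p_2)+gJE(p_z)+\Gamma(\omega)]. \tag{3}
$$

Apart from the Bragg peak, the structure factor of $\mathbf s$ is therefore at most

$$
\frac{n}{\beta\,[E(p_1)+E(p_2)+gE(p_z)]}. \tag{4}
$$

Appendix A shows that Eq. (3) also gives, in probability as $T\to0$,

$$
|\mathbf s|\ge\tilde\sigma-o(1). \tag{5}
$$

The spherical approximation treats Eqs. (4) and (5) as equalities. In terms of

$$
t=\frac{T\ln(1/g)}{4\pi J},
$$

the sum rule then gives $m^2=\tilde\sigma^2-nt$ and

$$
T_N^{\infty}=\frac{4\pi J\tilde\sigma^2}{n\ln(1/g)}. \tag{6}
$$

This is the Néel temperature of Ref. [1], whose constant $C$ is here $2\pi J\tilde\sigma^2/n$. Keeping the inequalities makes Eq. (6) a rigorous asymptotic lower bound.

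### C. Result at finite $n$

*Let $n\ge3$, and let $T\to0$ with $g$ varying so that $T\ln(1/g)/4\pi J$ tends to a limit $t<\tilde\sigma^2/(n-2)$. Then, in both the classical and the quantum case,*

$$
\boxed{\ \liminf m^2\ \ge\ Z(t)\equiv\tilde\sigma^2\left[1-\frac{(n-2)\,t}{\tilde\sigma^2}\right]^{\frac{n-1}{n-2}}\ } \tag{7}
$$

By convexity $Z(t)\ge\tilde\sigma^2-(n-1)t$, so Eq. (7) improves on the spherical value at every $t>0$. The two coincide as $n\to\infty$ at fixed $nt$ and $\tilde\sigma^2$.

## III. Stiffness and moment of a plane at finite $n$

We now look at the plane $j=0$ of the stack, with $\beta\to\infty$ and $g$ arbitrary. Fix an integer $K$ and a step $\delta>0$. For $0\le k\le K$ define

$$
L_k=\lceil e^{2\pi\beta\delta k}\rceil,\qquad A_ku(x)=\frac1{L_k}\sum_{y=0}^{L_k-1}u(x+ye_2).
$$

Constants $C$ may depend on $K$, on $\delta$ and on the fixed functions introduced below, but never on $\beta$ or $g$. We write $\|u\|=\langle|u|^2\rangle^{1/2}$, and $|\cdot|_2$ for the $\ell^2$ norm over sites and components. All fields are bounded. For a field, $o(1)$ means convergence to zero in probability, or equivalently in $\|\cdot\|$.

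### A. Column fields

A *column field* is obtained from the components of $\mathbf s$ by a fixed finite sequence of operations. Each operation either takes a $C^1$ function of fields already constructed or applies one of the $A_k$. The value at $x$ thus depends only on the column of sites through $x$. The field has *level* $k$ if it is a $C^1$ function of fields $A_iv$ with $i\ge k$.

For a real column field $u$ and a finitely supported $f$, put

$$
O_f=\sum_yf(y)\,u(0,y),\qquad \hat f(p)=\sum_y f(y)e^{ipy}.
$$

Let $\nabla O_f$ be the gradient with respect to all the variables $s^a(0,y)$. We use two properties, proven in Appendices B and C.

**(a) Slow variation.** A field of level $k$ satisfies $\max_{|z|_\infty\le L_k}\|u(\cdot+z)-u\|\to0$.

**(b) Variance in a band of scales.** Let $u$ have level $k<K$. Suppose that for every $f$

$$
\big\langle|\nabla O_f|_2^2\big\rangle^{1/2}\le\sqrt D\,|f|_2+\Big(\int|\hat f|^2\kappa\,\frac{dp}{2\pi}\Big)^{1/2}, \tag{8}
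$$

with $D$ bounded, $\kappa\ge0$ and $\int\kappa\,dp\le C/L_{k+1}$. Then

$$
\|u\|^2-\|A_{k+1}u\|^2\le D\,\delta+o(1). \tag{9}
$$

For $u=s^a$ and $D=1$, Eq. (9) is the usual infrared bound. The gain comes from applying it to nonlinear functions with a smaller gradient.

### B. Block spins

Define numbers $\rho_k$ and $r_k$ by $\rho_0=r_0^2=\tilde\sigma^2$ and

$$
\theta_k=\frac{\delta}{\rho_k},\qquad r_{k+1}^2=1-(n-1)\theta_k,\qquad \rho_{k+1}=\rho_k(1+\theta_k)\,r_{k+1}^2 . \tag{10}
$$

We take $K\delta=t'<\tilde\sigma^2/(n-2)$, with $\delta$ so small that all these numbers are positive.

Fix a small $\eta>0$. Choose smooth radial maps $F_k:\mathbb R^n\to\mathbb R^n$ with $|F_k|\le1$ such that

$$
F_k(v)=\frac v{|v|}\ \text{ for }|v|\ge(1-\eta)r_k,\qquad \|F_k'\|_{\rm op}\le\frac1{(1-2\eta)r_k}\ \text{ everywhere}. \tag{11}
$$

The block spins are

$$
\Psi_0=F_0(\mathbf s),\qquad \Psi_k=F_k(A_k\Psi_{k-1}),
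$$

and $\Psi_k$ has level $k$. The Jacobian of $\Psi_k$ with respect to $\mathbf s$ is $\mathcal J_k=F_k'A_k\mathcal J_{k-1}$, with $\mathcal J_0=F_0'$. Define matrix fields

$$
B_0=F_0'F_0'^{\,T},\qquad B_k=F_k'\,(A_kB_{k-1})\,F_k'^{\,T}.
$$

For every configuration and every vector-valued sequence $\varphi$,

$$
|\mathcal J_k^T\varphi|_2^2\le\sum_y\varphi(y)^\dagger B_k(y)\varphi(y). \tag{12}
$$

This is an equality for $k=0$. To pass from $k-1$ to $k$, apply it to $A_k^TF_k'^{\,T}\varphi$ and use the convexity of the quadratic form $B_{k-1}(y)$ on the average $A_k^T$.

We show by induction that

$$
|\Psi_k|=1+o(1),\qquad B_k\le\frac{1-\Psi_k\Psi_k^T}{\rho_k}+o(1). \tag{13}
$$

Thus $\rho_k$ plays the role of a guaranteed stiffness, in units of $J$, at the length $L_k$. For $k=0$, Eq. (5) shows that with probability tending to one $F_0'=(1-\Psi_0\Psi_0^T)/|\mathbf s|$, and Eq. (13) follows.

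### C. Local form of the sum rule

Assume Eq. (13) at step $k$. Abbreviate $A=A_{k+1}$ and $\theta=\theta_k$, and put

$$
v=A\Psi_k,\qquad Q=A(\Psi_k\Psi_k^T).
$$

The covariance of $\Psi_k$ inside a block is $Q-vv^T$. We need a bound on it in typical blocks, not only on average.

Let $W$ be any smooth vector-valued function, and set $w=W(v,Q)$ and $u=w\cdot\Psi_k$. Then $w$ has level $k+1$ and $u$ has level $k$. The gradient of $O_f$ has two parts.

The first part comes from differentiating the explicit factor $\Psi_k$, and equals $\mathcal J_k^T(fw)$. By Eqs. (12) and (13), its mean square is at most $D|f|_2^2$, with

$$
D=\rho_k^{-1}\big\langle|w|^2-u^2\big\rangle+o(1).
$$

The second part comes from differentiating $w$. The Jacobian of $(\Psi_k,\Psi_k\Psi_k^T)$ is bounded on $\ell^2$. Hence this part has norm at most $C|A^T(fY)|_2$, where $Y=W'(v,Q)^T\Psi_k$ is a bounded stationary field. Now

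$$
\big\langle|A^T(fY)|_2^2\big\rangle=\int|\hat f|^2\kappa\,\frac{dp}{2\pi}.
$$

Here $\kappa$ is the Fourier transform of a product of two positive definite functions: the autocorrelation of the kernel of $A$, and $\langle Y(0)\cdot Y(ye_2)\rangle$. Therefore $\kappa\ge0$ and $\int\kappa\,dp/2\pi=\|Y\|^2/L_{k+1}$. Condition (8) holds.

By property (a), $w$ may be taken out of the average $A$. This gives $\|u\|^2=\langle w\cdot Qw\rangle+o(1)$ and $Au=w\cdot v+o(1)$. Equation (9) becomes

$$
\langle w\cdot Xw\rangle\le o(1),\qquad X\equiv Q-vv^T-\theta(1-Q).
$$

This inequality contains no derivative of $W$, so it extends to continuous $W$ by uniform approximation. Take for $w$ each column of the positive part $X_+$ and sum. The result is $\langle\operatorname{Tr}X_+^3\rangle\to0$, that is,

$$
Q-vv^T\le\theta\,(1-Q)+o(1),\qquad \operatorname{Tr}Q=1+o(1). \tag{14}
$$

### D. Recursion relation for the stiffness

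What follows is matrix algebra on a compact set, so we omit the $o(1)$ terms.

The trace of Eq. (14) gives

$$
|v|^2\ge1-(n-1)\theta=r_{k+1}^2.
$$

Hence $\Psi_{k+1}=v/|v|$ and $F_{k+1}'=P/|v|$, where $P=1-\Psi_{k+1}\Psi_{k+1}^T$. This proves the first half of Eq. (13) at step $k+1$.

Let $c_1\ge\dots\ge c_{n-1}\equiv c$ be the eigenvalues of $PQP$ on the range of $P$. Projecting Eq. (14) on that range gives

$$
c_i\le\frac{\theta}{1+\theta}.
$$

The longitudinal element of $Q$ is $1-\sum c_i$, so the longitudinal element of Eq. (14) gives

$$
|v|^2\ge1-(1+\theta)\sum_ic_i\ge1-(n-2)\theta-(1+\theta)c .
$$

Since $AB_k\le(1-Q)/\rho_k$, we obtain

$$
B_{k+1}\le\frac{P(1-Q)P}{\rho_k|v|^2}\le\frac{P}{\rho_k}\,\frac{1-c}{1-(n-2)\theta-(1+\theta)c}. \tag{15}
$$

The last fraction increases with $c$, because its derivative has numerator $(n-1)\theta$. At $c=\theta/(1+\theta)$ it equals $1/[(1+\theta)r_{k+1}^2]$. Thus $B_{k+1}\le P/\rho_{k+1}$, and the induction is complete.

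Equation (15) shows where $n-2$ comes from. Normalizing the block spin amplifies fluctuations by $(n-1)\theta$. The misalignment between the tangent planes of $\Psi_k$ and $\Psi_{k+1}$ reduces them by $\theta$.

### E. Moment of the original spins

The block spin $\Psi_K$ has unit length, but it is a nonlinear function of $\mathbf s$. We return to $\mathbf s$ with a covariance inequality due to Newman [14].

Let $h(y)\ge0$ be the kernel of $A_K\cdots A_1$. By the chain rule and Eq. (11),

$$
\left|\frac{\partial\Psi_K^a(0)}{\partial s^a(0,y)}\right|\le\Lambda\,h(y),\qquad \Lambda=\prod_{k=0}^K\frac1{(1-2\eta)r_k}.
$$

Put $\Phi=\Lambda\sum_yh(y)s^a(0,y)$. Both $\Phi+\Psi_K^a(0)$ and $\Phi-\Psi_K^a(0)$ are nondecreasing in every spin component $S^a$.

On a finite lattice, condition on all the moduli $|S^a|$ and on the other components. The signs of the $S^a$ then form a ferromagnetic Ising model in zero field [15]. Both functions are odd in these signs, so their conditional means vanish. The FKG inequality [16] makes their product nonnegative on average. Hence $\|\Psi_K^a\|\le\|\Phi\|$, and this passes to infinite volume.

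The $A_k$ are commuting contractions. Summing over $a$ and using $\|\Psi_K\|\to1$, we find

$$
\liminf\|A_K\mathbf s\|^2\ge\liminf\|A_K\cdots A_1\mathbf s\|^2\ge\Lambda^{-2}.
$$

The left side does not depend on $\eta$. Letting $\eta\to0$,

$$
\liminf\|A_K\mathbf s\|^2\ge\prod_{k=0}^Kr_k^2 . \tag{16}
$$

Equation (10) reads $\rho_{k+1}=\rho_k-(n-2)\delta-(n-1)\delta^2/\rho_k$. As $K\to\infty$ at fixed $t'=K\delta$, we have $\rho_k=\tilde\sigma^2-(n-2)k\delta+O(\delta)$. Consequently

$$
\prod_{k=0}^Kr_k^2\longrightarrow\tilde\sigma^2\exp\Big[-\int_0^{t'}\frac{(n-1)\,d\tau}{\tilde\sigma^2-(n-2)\tau}\Big]=Z(t'). \tag{17}
$$

The length $L_K=\lceil e^{2\pi\beta t'}\rceil$ does not depend on $K$. Hence $\liminf\|A_K\mathbf s\|^2\ge Z(t')$.

## IV. Quasi two-dimensional systems: crossover to long-range order

### A. Order parameter

Choose $t<t'<\tilde\sigma^2/(n-2)$. Then $L_K\sqrt g\ge1$ at low temperature, so the blocks are longer than the crossover length.

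The Fourier multiplier $\hat h_K$ of $A_K$ satisfies $|\hat h_K(p_2)|\le\min(1,\pi/L_K|p_2|)$. By Eq. (4),

$$
\|A_K\mathbf s\|^2\le m^2+\frac n\beta\int\frac{d^3p}{(2\pi)^3}\,\frac{|\hat h_K(p_2)|^2}{E(p_1)+E(p_2)+gE(p_z)} .
$$

The $p_1$ integral is at most $\tfrac12[E(p_2)+gE(p_z)]^{-1/2}$. Because $L_K\sqrt g\ge1$, the $p_2$ integral is then at most $C(1+|\ln E(p_z)|)$. This is integrable in $p_z$, so

$$
m^2\ge\|A_K\mathbf s\|^2-C/\beta .
$$

It follows that $\liminf m^2\ge Z(t')$. Letting $t'\downarrow t$ proves Eq. (7).

### B. Dependence of the Néel temperature on the anisotropy

Define

$$
T_0=\frac{4\pi J\tilde\sigma^2}{(n-2)\ln(1/g)}=\frac n{n-2}\,T_N^\infty . \tag{18}
$$

Equation (7) holds along every sequence, so by compactness it is uniform in temperature. For each $\epsilon>0$ and all sufficiently small $g$, the stack is ordered at every $T\le(1-\epsilon)T_0$. In that range

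$$
m^2\ge\tilde\sigma^2\,(1-T/T_0)^{(n-1)/(n-2)}-o(1).
$$

For Heisenberg spins this reads

$$
T_N\ge[1-o(1)]\,\frac{4\pi J\tilde\sigma^2}{\ln(1/g)}=[3-o(1)]\,T_N^\infty,\qquad m\ge\tilde\sigma\,(1-T/T_0)-o(1). \tag{19}
$$

The spherical solution of the action (1) therefore underestimates its Néel temperature by at least a factor of three as $g\to0$. This holds for Landau-damped dynamics as well as for the other cases.

### C. Disordered side and sharpness

Consider the classical case with $n=3$ or $4$. Only this subsection relies on Refs. [11,12], which are unrefereed.

Let $G(x,x')=\langle S_x^1S_{x'}^1\rangle\ge0$. For an isolated periodic plane at large $\beta$, the infinite-volume limit is unique, and the following bounds are available.

- For $n=4$, the transfer-matrix gap is at least $c\sqrt\beta\,e^{-\pi\beta}$ (main theorem of Ref. [11]). Hence $G(0,x)\le\exp(-c\sqrt\beta\,e^{-\pi\beta}|x|_\infty)$.
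- For $n=3$, $G(0,x)\le C(1+\beta+|x|_\infty)^q\exp(-c\,e^{-a\beta}|x|_\infty)$, with constants $q$ and $a<4\pi$ (preliminary mixing estimate of Ref. [12]).

Put $a=\pi$ for $n=4$. Take $a'>a$, and let $\mathcal B$ be the square of radius $R=\lceil e^{a'\beta}\rceil$ centered at the origin. For $n\le4$ and $x\notin\mathcal B$, the Aizenman–Simon inequality [17] gives

$$
G(0,x)\le\beta\sum_{b\in\mathcal B,\ b'\notin\mathcal B,\ |b-b'|=1}G(0,b)\,G(b',x).
$$

By the decay just quoted, $\beta\sum G(0,b)\le1/2$ over these bonds, for large $\beta$ and on all sufficiently large tori. Summing over $x$ shows that $\chi(g)\equiv\sum_xG(0,x)$ obeys $\chi(0)\le2(2R+1)^2$.

Now turn on the interplane coupling. For $n\le4$ and each component $i$, the Gaussian inequality [18] states that

$$
\langle S_0^1S_x^1S_b^iS_{b'}^i\rangle\le G(0,x)G(b,b')+G(0,b)G(x,b')+G(0,b')G(x,b).
$$

Summing over $x$, over $i$ and over the interplane bonds $(b,b')$ gives $d\chi/dg\le2n\beta\chi^2$. Thus $\chi$ stays bounded in the volume, and $m=0$, as long as $2n\beta g\chi(0)\le1/2$. Since $a'$ is arbitrarily close to $a$, there is no order at low temperature when $t>a/2\pi$.

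For $n=4$ this is $t>1/2$, while Eq. (7) gives order for $t<1/2$. The low-temperature phase boundary is therefore exactly

$$
T_N=[1+o(1)]\,\frac{2\pi J}{\ln(1/g)}\qquad(n=4,\ \text{classical}), \tag{20}
$$

which is twice the spherical value.

For $n=3$, the limiting values of $T_N\ln(1/g)/J$ lie between $4\pi$ and $8\pi$. The infrared bound gives only $4\pi/3$. A decay bound with the expected value $a=2\pi$, which is the scale of the continuum limit constructed in Ref. [12], would make Eq. (19) exact for $T_N$. We have not established such a bound.

## V. Conclusion

For every $n\ge3$, weakly coupled planes order asymptotically up to at least $n/(n-2)$ times the spherical Néel temperature. Their order parameter is at least the one predicted by the one-loop renormalization group with stiffness $J\tilde\sigma^2$. No parameter is adjusted, and the dynamics enters only through the local moment (2). For the classical $n=4$ model the resulting Néel temperature is asymptotically exact.

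Several questions remain. We have not proven a matching upper bound on $m$, nor estimated the $o(1)$ terms, which should decay slowly with $g$. In the quantum case the exact answer presumably contains the true ground-state stiffness instead of $J\tilde\sigma^2$. Finally, the result concerns temperatures that are a finite fraction below $T_0$. It does not determine the finite-$n$ scaling function in the narrow critical window around $T_N$.

## Appendix A: Lower bound on the static moment

In the classical case $|\mathbf s|=1$. In the quantum case, at a fixed site,

$$
1-|\mathbf s|^2=M^{-1}\sum_l|\mathbf S_l-\mathbf s|^2 .
$$

The right side is a sum of squares of the nonzero Matsubara components. Linearize its exponential by a Gaussian integral, apply Eq. (3), and drop the interplane term in $\mathcal C^{-1}$. This gives

$$
\big\langle e^{\zeta(1-|\mathbf s|^2)/2}\big\rangle\le\prod_{\omega\ne0}(1-\zeta\gamma_\omega)^{-n/2},\qquad \gamma_\omega=\int\frac{d^2p}{(2\pi)^2}\frac{T}{JE(p_1)+JE(p_2)+\Gamma(\omega)},
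$$

whenever $0<\zeta<1/\max\gamma_\omega$.

Since $\Gamma(\omega)\ge V(1)E(\omega)$, we have $\gamma_\omega\le CT(1+|\ln|\omega||)$. Hence $\max\gamma_\omega\to0$ and $n\sum\gamma_\omega\to1-\tilde\sigma^2$. For each fixed $\zeta$, the product tends to $e^{\zeta(1-\tilde\sigma^2)/2}$.

By Markov's inequality, the probability that $|\mathbf s|^2<\tilde\sigma^2-\epsilon$ is asymptotically at most $e^{-\zeta\epsilon/2}$. Since $\zeta$ is arbitrary, Eq. (5) follows.

## Appendix B: Infrared bound for nonlinear observables

### 1. Basic inequality

Let $O$ be a real polynomial in finitely many of the variables $s^a(0,y)$. Collect these variables in a vector $s$, and their neighbors $s^a(1,y)$ in $s'$. We claim that

$$
\big\langle[O(s)-O(s')]^2\big\rangle\le\sum_{q\ge1}\frac{\langle|\nabla^qO|_2^2\rangle}{q!\,\beta^q}. \tag{B1}
$$

For linear $O$ this is the familiar consequence of Eq. (3).

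Let $z$ be a complex Gaussian vector with $\mathbb E\,z_i\bar z_j=\delta_{ij}/\beta$, and define

$$
\phi_s(z)=[O(z)-O(s)]\,e^{\beta s\cdot z}.
$$

In $\mathbb E\,\phi_s\overline{\phi_{s'}}$ the exponentials produce a factor $e^{\beta s\cdot s'}$ and shift $z\to z+s'$, $\bar z\to\bar z+s$. Wick's theorem then gives

$$
\mathbb E\,\phi_s\overline{\phi_{s'}}=e^{\beta s\cdot s'}\Big\{\sum_{q\ge1}\frac{\nabla^qO(s)\cdot\nabla^qO(s')}{q!\,\beta^q}-[O(s)-O(s')]^2\Big\}. \tag{B2}
$$

The right side is therefore a positive semidefinite kernel.

On a finite torus, reflect through the plane $x_1=1/2$. The coupling on a bond that crosses this plane is

$$
\Delta J\sum_l\mathbf S_l\cdot\mathbf S_l'=\beta\,\mathbf s\cdot\mathbf s'+\Delta J\sum_l(\mathbf S_l-\mathbf s)\cdot(\mathbf S_l'-\mathbf s').
$$

The exponential of each scalar product is a positive semidefinite kernel. So the Boltzmann weight is $e^{\beta s\cdot s'}$ times a positive semidefinite kernel between the two halves of the torus.

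Products of such kernels are positive semidefinite, so the braces in Eq. (B2) have a nonnegative average. The Schwarz inequality gives Eq. (B1), which passes to infinite volume.

### 2. Polynomial column fields

Suppose that all the functions used to build $u$ are polynomials. Then $u(0,y)$ is a linear combination of monomials in translates of $\mathbf s$. The degree and the sum of the absolute values of the coefficients are bounded independently of $\beta$.

For one monomial and $q\ge1$, the tensor $\nabla^qO_f$ is a sum of a bounded number of terms. In each term, different values of $y$ contribute orthogonal tensors, so the term has norm at most $|f|_2$. Hence $|\nabla^qO_f|_2\le C|f|_2$, and Eq. (B1) becomes

$$
\big\langle|O_f(1)-O_f(0)|^2\big\rangle\le\beta^{-1}\big\langle|\nabla O_f|_2^2\big\rangle+C\beta^{-2}|f|_2^2\le C\beta^{-1}|f|_2^2. \tag{B3}
$$

Here $O_f(z)$ is the observable translated to the column $x_1=z$. For complex $f$, add the inequalities for the real and imaginary parts.

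A general column field can be approximated by a polynomial one of the same level. To do so, approximate each function in $C^1$ on a compact neighborhood of the range of its arguments. The averages are contractions in $\ell^\infty$ and $\ell^2$. The chain rule then shows that, for any $\epsilon>0$, we can arrange that $u$ changes by at most $\epsilon$ and $\nabla O_f$ by at most $\epsilon|f|_2$, uniformly in $\beta$.

### 3. Spectral representation

The state is reflection positive about planes through sites and between sites [9]. Translation along $e_1$ is therefore represented by a positive contraction, which commutes with the unitary translation along $e_2$. For a column field this gives

$$
\langle u(0)u(x)\rangle=\int\lambda^{|x_1|}e^{ip_2x_2}\,d\mu(\lambda,p_2),\qquad 0\le\lambda\le1,\quad\mu\ge0 .
$$

This is the representation behind the sliding-scale infrared bound for linear fields [19]. It implies

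$$
\big\langle|O_f(z)-O_f(0)|^2\big\rangle=2\int(1-\lambda^{|z|})|\hat f|^2d\mu\le|z|\,\big\langle|O_f(1)-O_f(0)|^2\big\rangle. \tag{B4}
$$

### 4. Slow variation

Take $f=1/L_i$ on an interval of length $L_i$. For a polynomial column field $v$, Eqs. (B3) and (B4) give

$$
\|A_iv(\cdot+ze_1)-A_iv\|^2\le\frac{C|z|}{\beta L_i}.
$$

By approximation, for every column field the left side tends to zero uniformly in $|z|\le L_i$.

Let $\tilde u$ be the *row field* built by the same operations as $u$, but with averages $\tilde A_i$ along $e_1$. By symmetry it obeys the same estimates with the axes exchanged. We show by induction on the construction that

$$
\|u-\tilde u\|\to0. \tag{B5}
$$

Taking $C^1$ functions preserves this property. For an average,

$$
\|A_iv-\tilde A_i\tilde v\|\le\|A_iv-\tilde A_iA_iv\|+\|v-\tilde v\|+\|A_i\tilde A_i\tilde v-\tilde A_i\tilde v\|,
$$

and each term tends to zero.

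By Eq. (B5), $A_iv$ also varies slowly along $e_2$, since $\tilde A_i\tilde v$ does. This proves property (a).

## Appendix C: Variance in a band of wave vectors

We prove property (b). Fix a small $\epsilon>0$ and replace $u$ by a polynomial approximant as in Appendix B. This changes the left side of Eq. (9) by $O(\epsilon)$.

Equations (8), (B3) and (B4) hold for every $f$. For large $\beta$ they give the inequality between measures in $p_2$

$$
\int_\lambda2(1-\lambda)\,d\mu(\lambda,p_2)\le\frac{D_\epsilon+C\kappa(p_2)}{\beta}\,\frac{dp_2}{2\pi},\qquad D_\epsilon=D+O(\epsilon). \tag{C1}
$$

The constant $C$ may depend on $\epsilon$.

Let $\nu$ be the spectral measure of $u$ in the variables $(p_1,p_2)$. It is obtained by integrating $\mu$ against $\Pi_\lambda(p_1)\,dp_1/2\pi$, where

$$
\Pi_\lambda(p)=\frac{1-\lambda^2}{(1-\lambda)^2+\lambda E(p)},\qquad \frac{1-\lambda^2}{(1-\lambda)^2+p^2}\le\Pi_\lambda(p)\le\frac{2(1-\lambda)}{\sin^2p}. \tag{C2}
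$$

For $\lambda=1$ the kernel is a unit mass at $p_1=0$. The upper bound follows because the denominator equals $(1-\lambda-E/2)^2+\sin^2p$. Let $\tilde\nu$ be the spectral measure of the row field $\tilde u$.

With $\hat h$ the multiplier of $A_{k+1}$, the left side of Eq. (9) is $\int(1-|\hat h(p_2)|^2)\,d\nu$. The two ends of the range of $p_2$ are negligible.

- For $|p_2|>\epsilon/L_k$, the average of $|1-e^{ip_2z}|^2$ over $0\le z\le L_k$ is bounded below. This region has measure $o(1)$ by property (a).
- For $|p_2|<1/L_{k+1}$, $|\hat h|$ is bounded below. The contribution is at most $C(\|A_{k+1}u\|^2-\|A_{k+1}^2u\|^2)$, which is $o(1)$ by property (a) for $A_{k+1}u$.

It remains to bound $\nu(I)$, where

$$
I=\{1/L_{k+1}\le|p_2|\le\epsilon/L_k\},\qquad \int_I\frac{dp_2}{|p_2|}=4\pi\beta\delta+O(1).
$$

Equation (C1) controls the modes that decay rapidly along $e_1$. The slowly decaying modes have weight in the narrow cone

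$$
\Omega=\{p_2\in I,\ |p_1|\le\epsilon|p_2|\},
$$

which is controlled by the row field. The two estimates are combined by the following inequality, valid for $0<|p_2|\le\epsilon$:

$$
(1-\epsilon)^2\le\frac{1-\lambda}{2|p_2|}+\frac{\pi}{4\epsilon}\int_{|p_1|\le\epsilon|p_2|}\Pi_\lambda(p_1)\,\frac{dp_1}{2\pi}. \tag{C3}
$$

To check it, put $y=(1-\lambda)/|p_2|$. It is clear when $y=0$ or $y\ge2$. Otherwise $1+\lambda\ge2(1-\epsilon)$, and by Eq. (C2) the second term is at least

$$
\frac{1-\epsilon}{2\epsilon}\arctan\frac\epsilon y\ge\frac{1-\epsilon}{2(y+\epsilon)}.
$$

Since $y+(y+\epsilon)^{-1}\ge2-\epsilon$, Eq. (C3) follows.

Now integrate Eq. (C3) against $\mu$ over $I$. By Eq. (C1), the first term contributes at most

$$
\frac1{4\beta}\int_I\frac{D_\epsilon+C\kappa(p_2)}{|p_2|}\,\frac{dp_2}{2\pi}=\frac{D_\epsilon\delta}2+O(1/\beta).
$$

The part containing $\kappa$ is $O(1/\beta)$ because $1/|p_2|\le L_{k+1}$ and $\int\kappa\le C/L_{k+1}$.

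The second term contributes $\pi\nu(\Omega)/4\epsilon$. Spectral projections are contractions, so Eq. (B5) gives $\nu(\Omega)=\tilde\nu(\Omega)+o(1)$. Equations (C1) and (C2), with the axes exchanged, give

$$
\tilde\nu(\Omega)\le\frac1\beta\int_\Omega\frac{D_\epsilon+C\kappa(p_1)}{\sin^2p_2}\,\frac{d^2p}{(2\pi)^2}=\frac{2\epsilon D_\epsilon\delta}{\pi}+O(1/\beta).
$$

Here the part containing $\kappa$ is $O(1/\beta)$ because $\int_Idp_2/\sin^2p_2\le CL_{k+1}$. So the second term also contributes at most $D_\epsilon\delta/2+o(1)$.

Altogether,

$$
(1-\epsilon)^2\,\nu(I)\le D_\epsilon\,\delta+o(1).
$$

Letting $\beta\to\infty$ and then $\epsilon\to0$ proves Eq. (9).
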